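\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}

\title[Exponent bounds via Atkin--Lehner signs]{Exponent bounds for Erd\H{o}s--Selfridge curves via Atkin--Lehner signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $\ell$ is prime and that $y^\ell=x(x+1)\cdots(x+k-1)$ has a rational solution with $y\neq0$. For large $k$, Das and Pratt sharpened the Bennett--Siksek bound on $\ell$ by means of sieves and results on generalized Fermat equations. We give a short proof of a stronger, explicit bound that holds for every $k\geq3$. The one idea added to the argument of Bennett and Siksek is that conjugate newforms have the same Atkin--Lehner signs.
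\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and results.}

For integers $k,\ell\geq2$, the Erd\H{o}s--Selfridge curve is
\begin{align*}
\mathcal{C}_{k,\ell}: y^\ell=x(x+1)\cdots(x+k-1).
\end{align*}
Call a rational point on it \emph{nontrivial} if $y\neq0$. By the theorem of Erd\H{o}s and Selfridge \cite{ES}, no nontrivial point has integer coordinates. Sander's conjecture \cite{San}, in its corrected form (see \cite{BS16}), predicts that there are no nontrivial points at all once $\ell\geq4$.

The first bound on the exponent for general $k$ is due to Bennett and Siksek \cite{BS16}, who showed that a nontrivial point with $\ell$ prime forces $\log\ell<3^k$. Write $z\#$ for the product of the primes up to $z$. Das and Pratt \cite{DP} noted that the same proof gives $\log\ell\ll k^{-1}\log k\cdot k\#$, and they improved this as follows.

\begin{theorem}[Das--Pratt]\label{thm:DP}
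Put $B=k^{1/(100\log\log k)}$. For all sufficiently large $k$, every prime $\ell$ for which $\mathcal{C}_{k,\ell}$ has a nontrivial rational point satisfies
\begin{align*}
\log\ell\ll k^6\log k\cdot\frac{k\#}{B\#}.
\end{align*}
\end{theorem}

Their proof analyzes how the small primes are distributed among the factors $x+i$. Beyond the tools of \cite{BS16}, it uses Brun's sieve, a vector sieve, the Bombieri--Vinogradov theorem, and theorems of Wiles, Ribet, Darmon--Merel and Kraus on particular equations of Fermat type. A recent preprint of Xu \cite{Xu} goes much further and proves Sander's conjecture for all sufficiently large $k$, which also implies Theorem \ref{thm:DP}. That argument combines level lowering and the Darmon--Merel theorem with a new inverse sieve, the Kelley--Meka theorem, and R\'emond's bound for rational points on curves.

Our purpose is to prove Theorem \ref{thm:DP} without any of these additional tools. We deduce it from the following estimate.

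\begin{theorem}\label{thm:main}
Let $k\geq3$ and let $\ell$ be prime. If $\mathcal{C}_{k,\ell}$ has a nontrivial rational point, then
\begin{align}\label{eq:main}
\log\ell\leq\frac{32\log(4k)}{k}\prod_{2<q\leq k}\frac{q+1}{2},
\end{align}
where $q$ runs over primes. In particular,
\begin{align}\label{eq:asymptotic}
\log\ell\ll\frac{(\log k)^2}{k}\cdot\frac{k\#}{2^{\pi(k)}}.
\end{align}
\end{theorem}

\begin{remark}
By \eqref{eq:asymptotic} and the prime number theorem, Theorem \ref{thm:DP} holds even with $B=k/(2\log k)$. Das and Pratt remark that a finer sieve would give $B=k^\alpha$ for some $\alpha>0$. We do not reach the range $B\gg k$, which they single out as a challenge.
\end{remark}

\subsection{Notation.}

The letters $p$ and $q$ are reserved for primes, and $v_q$ is the $q$-adic valuation. As usual, $\pi(k)$ counts the primes up to $k$ and $\omega(M)$ counts the primes dividing $M$. We put
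\begin{align*}
\psi(N)=[\SL_2(\Z):\Gamma_0(N)]=N\prod_{q\mid N}\Big(1+\frac1q\Big).
\end{align*}
A \emph{newform of level $N$} is a normalized cuspidal newform $f=\sum_{n\geq1}a_n(f)e^{2\pi inz}$ of weight $2$ on $\Gamma_0(N)$. The number field generated by its coefficients is $K_f$. Implied constants are absolute.

\subsection{Outline of the proof and structure of the paper.}

Bennett and Siksek attach to a nontrivial point a newform $f$ with $\log\ell\ll[K_f:\Q]\log k$, and then bound $[K_f:\Q]$ by the dimension of the whole space of newforms of that level. Das and Pratt gain over this by looking for a smaller level. We keep the level, and gain in the last step instead. At each prime exactly dividing the level, $f$ has an Atkin--Lehner sign, and all conjugates of $f$ share that sign. Each such prime therefore halves our bound for $[K_f:\Q]$. The bound for the level is largest when almost all primes up to $k$ divide it, and then we save a factor of about $2^{\pi(k)}$.

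The ingredients are not new; our contribution is to combine them. Lemma \ref{lem:ternary} and Proposition \ref{prop:newform} are the argument of \cite{BS16}, which we write out again. It is well known that $[K_f:\Q]$ is at most the dimension of an Atkin--Lehner eigenspace (see, for instance, \cite[Section 6]{RLWX}), and K.~Martin \cite{Mar} computed these dimensions for squarefree level. We need only an upper bound, which we get by counting zeros at cusps. The same saving of $2$ per prime appears in Sturm's criterion \cite{Stu} for congruences between newforms with matching signs.

Section \ref{sec:reduction} derives both theorems from two propositions. Section \ref{sec:prelim} states the standard results we quote, and Sections \ref{sec:newform} and \ref{sec:degree} prove the propositions.

\section{Reduction to key propositions}\label{sec:reduction}

We begin by turning a nontrivial point into a relation $a+b+c=0$, as in \cite[Lemma 2.1]{BS16}.

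\begin{lemma}\label{lem:ternary}
Let $k\geq3$, let $\ell>k$ be prime, and let $p\in(k/2,k]$ be an odd prime. If $\mathcal{C}_{k,\ell}$ has a nontrivial rational point, then there are nonzero, pairwise coprime integers $a,b,c$ with $a+b+c=0$ such that $p\mid abc$, and such that $\ell\mid v_q(abc)$ for $q=p$ and for all $q>k$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be the point. Write $x=n/d$ in lowest terms and put $t_i=n+id$ for $0\leq i<k$. The $t_i$ are nonzero and coprime to $d$, and $y^\ell=t_0\cdots t_{k-1}/d^k$. Since $\ell\nmid k$, every prime $q$ satisfies
\begin{align*}
\ell\mid v_q(d),\qquad \ell\mid v_q(t_0\cdots t_{k-1}).
\end{align*}
A common divisor of $t_i$ and $t_j$ divides $j-i$. Hence a prime $q>k$ divides at most one $t_i$, and so $\ell\mid v_q(t_i)$ for all $i$. As $k/2<p\leq k$, the prime $p$ divides at most two of the $t_i$, and it divides at least one of them unless $p\mid d$.

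Suppose $p$ divides at most one $t_i$. Then $\ell\mid v_p(t_i)$ for all $i$. Choose $0\leq i\leq k-2$ with $p\mid dt_it_{i+1}$, and take $(a,b,c)=(t_i,d,-t_{i+1})$.

Otherwise $p$ divides exactly two terms $t_i$ and $t_{i+p}$, and $\ell\mid v_p(t_it_{i+p})$. In the identity
\begin{align*}
t_it_{i+p}+(p-1)d^2-t_{i+1}t_{i+p-1}=0,
\end{align*}
only the first summand is divisible by $p$. The greatest common divisor of the three summands is coprime to $d$, so it divides $p-1$. Dividing by it changes no valuation at $p$ or at a prime $q>k$, and gives the required $a,b,c$.
\end{proof}

The first proposition bounds $\ell$ in terms of the degree of a newform.

\begin{proposition}\label{prop:newform}
Let $\ell>163$ be prime, and let $a,b,c$ be nonzero, pairwise coprime integers with $a+b+c=0$. Let $M$ be the product of the odd primes $q$ with $\ell\nmid v_q(abc)$, and suppose that $p$ is a prime with $p\mid abc$ and $p\nmid2\ell M$. Then there is a newform $f$ of level $2^rM$, with $0\leq r\leq5$, such that
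\begin{align*}
\log\ell\leq[K_f:\Q]\log(4p).
\end{align*}
\end{proposition}

The second bounds that degree, and is the source of the saving.

\begin{proposition}\label{prop:degree}
Let $f$ be a newform of level $N$, and let $M$ be a squarefree divisor of $N$ that is coprime to $N/M$. Then
\begin{align*}
[K_f:\Q]\leq\frac{\psi(N)}{6\cdot2^{\omega(M)}}.
\end{align*}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:DP} assuming Propositions \ref{prop:newform} and \ref{prop:degree}]
Fix an odd prime $p\in(k/2,k]$, using Bertrand's postulate. The product in \eqref{eq:main} is at least $(p+1)/2>k/4$, so the right side of \eqref{eq:main} exceeds $8\log(4k)$. We may therefore assume $\ell>(4k)^8>\max(k,163)$.

Take $a,b,c$ from Lemma \ref{lem:ternary} and apply Proposition \ref{prop:newform}. The integer $M$ is a product of distinct odd primes $q\leq k$ other than $p$, and the resulting newform $f$ has level $2^rM$ with $\psi(2^r)\leq48$. By Proposition \ref{prop:degree},
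\begin{align*}
[K_f:\Q]\leq8\prod_{q\mid M}\frac{q+1}{2}\leq\frac{16}{p+1}\prod_{2<q\leq k}\frac{q+1}{2}\leq\frac{32}{k}\prod_{2<q\leq k}\frac{q+1}{2}.
\end{align*}
Since $\log\ell\leq[K_f:\Q]\log(4k)$, this proves \eqref{eq:main}. Mertens' estimate $\prod_{q\leq k}(1+1/q)\ll\log k$ then gives \eqref{eq:asymptotic}.

Finally, for large $k$ the number $B$ of Theorem \ref{thm:DP} is at most $\sqrt{k}$. Chebyshev's bound $\pi(k)\gg k/\log k$ then yields $B\#\leq k^{\sqrt k}\leq2^{\pi(k)}$, so \eqref{eq:asymptotic} implies Theorem \ref{thm:DP}.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We quote three standard results. The first combines modularity \cite{Wil,BCDT}, Ribet's level-lowering theorem \cite{Rib}, and Mazur's theorem \cite{Maz} that $E[\ell]$ is irreducible for $\ell>163$. For this formulation, see \cite[Theorem 3]{BS20} and \cite[Lemma 3.1]{BS16}.

\begin{lemma}\label{lem:lowering}
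Let $E/\Q$ be an elliptic curve with conductor $N_E$ and minimal discriminant $\Delta_E$, and let $\ell>163$ be prime. Let $N$ be obtained from $N_E$ by removing every prime $q$ with $v_q(N_E)=1$ and $\ell\mid v_q(\Delta_E)$. Then there are a newform $f$ of level $N$ and a prime ideal $\lambda\mid\ell$ of $K_f$ such that
\begin{align*}
a_p(f)\equiv\pm(p+1)\pmod{\lambda}
\end{align*}
for every prime $p\nmid\ell N$ at which $E$ has multiplicative reduction.
\end{lemma}

For a real matrix $\gamma=(\gamma_{ij})$ of positive determinant, write
\begin{align*}
(g|\gamma)(z)=(\det\gamma)(\gamma_{21}z+\gamma_{22})^{-2}g(\gamma z).
\end{align*}
If $m\mid N$ and $\gcd(m,N/m)=1$, choose integers $s,t$ with $sm-tN/m=1$ and set
\begin{align}\label{eq:AL}
\gamma_m=\begin{pmatrix}s&t\\N/m&m\end{pmatrix}\in\SL_2(\Z),\qquad
W_m=\gamma_m\begin{pmatrix}m&0\\0&1\end{pmatrix}.
\end{align}
The map $g\mapsto g|W_m$ is the Atkin--Lehner involution at $m$ on $S_2(\Gamma_0(N))$. These involutions satisfy $g|W_m|W_{m'}=g|W_{mm'}$ when $\gcd(m,m')=1$.

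\begin{lemma}\label{lem:newforms}
Let $f$ be a newform of level $N$.
\begin{enumerate}
\item The $a_n(f)$ are algebraic integers. For each embedding $\sigma:K_f\to\mathbb{C}$, the series $f^\sigma=\sum\sigma(a_n(f))e^{2\pi inz}$ is a newform of level $N$. These $[K_f:\Q]$ conjugates are linearly independent over $\mathbb{C}$.
\item If $p\nmid N$, then $|a_p(f)|\leq2\sqrt p$.
\item If $v_q(N)=1$, then $a_q(f)=\pm1$ and $f|W_q=-a_q(f)f$.
\end{enumerate}
\end{lemma}

Part (1) is in \cite[Sections 5.8 and 6.5]{DS}, part (2) is the Eichler--Shimura--Weil bound, and part (3) is due to Atkin and Lehner \cite[Theorem 3]{AL}.

Let $g\in S_2(\Gamma_0(N))$ be nonzero and let $\gamma\in\SL_2(\Z)$. The cusp $\gamma\infty$ has width $h=N/\gcd(N,\gamma_{21}^2)$, and $g|\gamma$ is a power series in $e^{2\pi iz/h}$. The least exponent occurring in this series is the \emph{order} of $g$ at the cusp. We use the valence formula (see \cite[Chapter 3]{DS}) in the following form.

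\begin{lemma}\label{lem:valence}
The orders of a nonzero $g\in S_2(\Gamma_0(N))$ at the inequivalent cusps of $\Gamma_0(N)$ have sum at most $\psi(N)/6$.
\end{lemma}

Indeed, this sum is the order at $\infty$ of the product of the forms $g|\gamma$ over $\gamma\in\Gamma_0(N)\backslash\SL_2(\Z)$, which is a nonzero form of level one and weight $2\psi(N)$.

\section{Proof of Proposition \ref{prop:newform}}\label{sec:newform}

\begin{proof}[Proof of Proposition \ref{prop:newform}]
Exactly one of $a,b,c$ is even. After permuting them, and negating all three if necessary, we have $2\mid b$ and $a\equiv-1\pmod4$. Consider the Frey curve
\begin{align*}
E:Y^2=X(X-a)(X+b).
\end{align*}
This model has discriminant $16(abc)^2$ and $c_4=16(a^2+ab+b^2)$. An odd prime $q\mid abc$ does not divide $c_4$, so the model is minimal at $q$, the reduction is multiplicative, and $v_q(\Delta_E)=2v_q(abc)$. At all other odd primes the reduction is good. With our normalization, $v_2(N_E)\leq5$ (see \cite{Kra}). Thus the level in Lemma \ref{lem:lowering} is $2^rM$ for some $0\leq r\leq5$.

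Let $f$ and $\lambda$ be given by that lemma. Since $p\mid abc$ and $p\nmid2\ell M$, one of the two algebraic integers $p+1\pm a_p(f)$ lies in $\lambda$; call it $\beta$. By Lemma \ref{lem:newforms}(1) and (2), every embedding $\sigma$ of $K_f$ satisfies
\begin{align*}
0<(\sqrt p-1)^2\leq|\sigma(\beta)|\leq(\sqrt p+1)^2\leq4p.
\end{align*}
So the norm of $\beta$ is a nonzero multiple of $\ell$ of absolute value at most $(4p)^{[K_f:\Q]}$.
\end{proof}

\section{Proof of Proposition \ref{prop:degree}}\label{sec:degree}

We construct a form that vanishes to high order at $\infty$, and use the involutions $W_m$ to carry this vanishing to $2^{\omega(M)}$ different cusps.

\begin{proof}[Proof of Proposition \ref{prop:degree}]
Put $D=[K_f:\Q]$. The conjugates $f^\sigma$ span a complex vector space of dimension $D$, so this space contains a nonzero cusp form $g$ whose first $D-1$ Fourier coefficients vanish:
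\begin{align}\label{eq:g}
g(z)=\sum_{n\geq D}b_ne^{2\pi inz}.
\end{align}

If $q\mid M$, then $a_q(f)=\pm1$ is rational, and hence $a_q(f^\sigma)=a_q(f)$ for every $\sigma$. By Lemma \ref{lem:newforms}(3), the involution $W_q$ multiplies all the $f^\sigma$ by the same sign. Consequently $g|W_m=\pm g$ for every $m\mid M$. By \eqref{eq:AL} this says that $m\cdot(g|\gamma_m)(mz)=\pm g(z)$, and \eqref{eq:g} gives
\begin{align*}
(g|\gamma_m)(z)=\pm\frac1m\sum_{n\geq D}b_ne^{2\pi inz/m}.
\end{align*}
The cusp $\gamma_m\infty$ has width $N/\gcd(N,(N/m)^2)=m$, so $g$ has order at least $D$ there.

In lowest terms, $\gamma_m\infty$ has denominator $N/m$. The greatest common divisor of $N$ and the denominator of a cusp is invariant under $\Gamma_0(N)$. Therefore the $2^{\omega(M)}$ cusps $\gamma_m\infty$ with $m\mid M$ are pairwise inequivalent, and Lemma \ref{lem:valence} yields $2^{\omega(M)}D\leq\psi(N)/6$.
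\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} A. O. L. Atkin and J. Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

\bibitem{BS16} M. A. Bennett and S. Siksek, \emph{Rational points on Erd\H{o}s--Selfridge superelliptic curves}, Compos. Math. \textbf{152} (2016), 2249--2254.

\bibitem{BS20} M. A. Bennett and S. Siksek, \emph{A conjecture of Erd\H{o}s, supersingular primes and short character sums}, Ann. of Math. (2) \textbf{191} (2020), 355--392.

\bibitem{BCDT} C. Breuil, B. Conrad, F. Diamond, and R. Taylor, \emph{On the modularity of elliptic curves over $\Q$: wild $3$-adic exercises}, J. Amer. Math. Soc. \textbf{14} (2001), 843--939.

\bibitem{DP} P. Das and K. Pratt, \emph{Improved exponent bounds for Erd\H{o}s--Selfridge curves}, preprint, arXiv:2609.38076 (2026).

\bibitem{DS} F. Diamond and J. Shurman, \emph{A first course in modular forms}, Grad. Texts in Math. 228, Springer, 2005.

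\bibitem{ES} P. Erd\H{o}s and J. L. Selfridge, \emph{The product of consecutive integers is never a power}, Illinois J. Math. \textbf{19} (1975), 292--301.

\bibitem{Kra} A. Kraus, \emph{Majorations effectives pour l'\'equation de Fermat g\'en\'eralis\'ee}, Canad. J. Math. \textbf{49} (1997), 1139--1161.

\bibitem{Mar} K. Martin, \emph{Refined dimensions of cusp forms, and equidistribution and bias of signs}, J. Number Theory \textbf{188} (2018), 1--17.

\bibitem{Maz} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem{Rib} K. A. Ribet, \emph{On modular representations of $\mathrm{Gal}(\overline{\Q}/\Q)$ arising from modular forms}, Invent. Math. \textbf{100} (1990), 431--476.

\bibitem{RLWX} E. Ross, A. van Lidth, M. R. Wolf, and H. Xue, \emph{Proportion of Atkin--Lehner sign patterns and Hecke eigenvalue equidistribution}, preprint, arXiv:2511.13969 (2025).

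\bibitem{San} J. W. Sander, \emph{Rational points on a class of superelliptic curves}, J. London Math. Soc. (2) \textbf{59} (1999), 422--434.

\bibitem{Stu} J. Sturm, \emph{On the congruence of modular forms}, in Number theory (New York, 1984--1985), Lecture Notes in Math. 1240, Springer, 1987, 275--280.

\bibitem{Wil} A. Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. (2) \textbf{141} (1995), 443--551.

\bibitem{Xu} S. Xu, \emph{A conjecture of Erd\H{o}s on products of terms in arithmetic progression}, preprint, arXiv:2612.26206 (2026).

\end{thebibliography}

\end{document}
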